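\documentclass[twocolumn,amssymb,amsmath,aps,floatfix,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dla}{\langle\!\langle}
\newcommand{\dra}{\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Bounding the Collective Phenomenon at the Electron-Ion Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic anisotropy generated by the Color Glass Condensate in $\gamma^\ast A$ collisions is expected to grow with the photon virtuality $Q$, and this trend has been proposed as a test against hydrodynamics at the Electron-Ion Collider. The expectation rests on a Gaussian ansatz for the projectile and on an expansion in $1/N_c$. We remove both within the same dilute-dense parton model. For any Gaussian target, color representation and projectile state, we prove that the correlation coefficient between any functions of the outgoing momenta of two initially independent partons is at most $1/(N_c^2-1)$. A second bound forces all harmonics to vanish as the projectile shrinks. For a quadratic dipole exponent we then obtain, exactly in $N_c$, the $v_2(p_\perp)$ of quarks and gluons relative to a momentum-weighted reference, as well as the standard $v_2\{2\}$ of quarks. With a projectile size $1/Q$, the elliptic anisotropy peaks near $Q=0.5\,Q_s$ for quarks and $0.7\,Q_s$ for gluons, and eventually falls as $Q_s^2/Q^2$.
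\end{abstract}

\maketitle

\section{Introduction}

Long range azimuthal correlations are by now a common feature of high multiplicity collisions, including those of very small systems \cite{pp,pA}. Their strength is measured by the harmonics $v_n$. In hydrodynamics these harmonics are the response of the produced matter to its initial shape \cite{review}.

The Color Glass Condensate (CGC) offers a different source. Two independent partons which cross the same color domain of a nucleus receive correlated kicks \cite{KL,Lappi,LSSV,DMV}. The effect is encoded in the correlator of two dipoles, which is known at finite $N_c$ for quarks \cite{BGV,DMW} and has been integrated numerically \cite{LSSV,DMV}. A scaling of $v_n$ with $1/\sqrt{N_c^2-1}$ was seen for $N_c=2,3$ in Ref.~\cite{LSSV}, and the large-$N_c$ counting was developed in Ref.~\cite{FH}. Analytic harmonics for quarks and gluons were obtained at order $1/N_c^2$, for a Gaussian Wigner distribution, by Davy {\it et al.} \cite{Davy}.

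After ATLAS observed collectivity in photo-nuclear collisions \cite{ATLAS}, Shi, Wang, Wei, Xiao and Zheng \cite{Shi} applied this model to a photon of size $1/Q$. They described the data and predicted that $v_2$ rises with $Q/Q_s$ at the Electron-Ion Collider (EIC), cautioning that the model is meant for small $Q/Q_s$. A later CGC calculation treated midrapidity gluons from a nearly real photon \cite{DKS}. Hydrodynamics gives a $v_2$ which falls with $Q$ \cite{ZSS}, and the opposite slopes have been put forward as a way to separate the two mechanisms \cite{review,SSZ}.

Our aim is to find what the model of Ref.~\cite{Shi} implies when the projectile is an arbitrary quantum state and $N_c$ is finite. We prove three bounds, Eqs.~(\ref{main}), (\ref{size}) and (\ref{any}), which hold to all orders in multiple scattering. We also derive the exact harmonics (\ref{v2p}), (\ref{closed}) and (\ref{c22}). To our knowledge these results are new. They show that the rise with $Q$ must reverse for every projectile which shrinks as $1/Q$, and they locate the reversal for the Gaussian profile.

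\section{Collectivity in $\gamma^\ast A$ collisions at finite $N_c$}

We begin with the ingredients of the model. All coordinates and momenta below are transverse, and $d_A\equiv N_c^2-1$.

First, a parton of the photon belongs to an irreducible representation $R$, with dimension $d_R$, generators $T^a$ and Casimir $C_R$. Its color is unpolarized. Its transverse state is any density matrix $\rho$, with Wigner distribution $W(b,k)$ and spatial density $w(b)$. A bar denotes the average over $w$. Different partons are initially independent. The choice of Refs.~\cite{Davy,Shi} is
\be
W(b,k)=\frac{1}{\pi^2B_p\Delta^2}\,e^{-b^2/B_p-k^2/\Delta^2},
\label{gauss}
\ee
which is a quantum state only if $B_p\Delta^2\geq1$.

Second, the target field is Gaussian, diagonal in color and local in the depth $z\in[0,1]$. Its transverse covariance is arbitrary, and we write it as $\sum_\alpha f_\alpha(x)f_\alpha(y)$ with real $f_\alpha$. The Wilson line starts from $U_0=1$ and obeys the It\^o equation
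\be
dU_z=\Big(i\sum_{a,\alpha}f_\alpha T^a d\xi^a_\alpha-\frac{C_R}{2}\sum_\alpha f_\alpha^2\,dz\Big)U_z ,
\label{sde}
\ee
where the $\xi^a_\alpha$ are independent Brownian motions. With $U\equiv U_1$, the dipole $D(x,y)=\tr[U(x)U^\dagger(y)]/d_R$ has the target average $\la D\ra=e^{-\tau(x,y)}$, where
\be
\tau(x,y)=\frac{C_R}{2}\sum_\alpha[f_\alpha(x)-f_\alpha(y)]^2 .
\ee
This class contains the McLerran-Venugopalan (MV) model \cite{MV} with any impact parameter profile. The Golec-Biernat--W\"usthoff (GBW) form \cite{GBW} used in Ref.~\cite{Shi} is the case $f_j=\sqrt\kappa\,x_j$, $j=1,2$. It gives $\tau=Q_R^2(x-y)^2/4$ with $Q_R^2=2\kappa C_R$. We write $Q_R=Q_s$ for quarks and $Q_R=Q_g$ for gluons, so that $Q_g^2=9Q_s^2/4$ at $N_c=3$.

Finally, in a given target field the normalized spectrum and the mean of an observable $O(p)$ are
\begin{align}
n_U(p)&=\int\frac{d^2x\,d^2y}{(2\pi)^2}\,e^{-ip\cdot(x-y)}\rho(x,y)D(x,y),\nonumber\\
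F_O&=\int d^2p\;O(p)\,n_U(p).
\end{align}
The inclusive spectra are $n(p)=\la n_U(p)\ra$ and $\la n_U(p_1)n_U(p_2)\ra$, and $\dla\cdots\dra$ denotes an average over them. Whenever we speak of harmonics, we take the projectile and the target ensemble to be rotationally invariant. Then $v_n\{2\}^2=\la|F_O|^2\ra$ for $O=e^{in\phi}$, and $\la F_O\ra=0$.

Our first result compares the fluctuation of $F_O$ between events with the inclusive variance $\Var O=\dla|O|^2\dra-|\dla O\dra|^2$. For every Gaussian target and all $R$, $\rho$, $O$ and $N_c$,
\be
\la|F_O-\la F_O\ra|^2\ra\leq\frac{\Var O}{N_c^2-1}.
\label{main}
\ee

The proof combines a color orthogonality relation with the semigroup interpolation familiar from Poincar\'e inequalities \cite{BGL}.\footnote{The operator steps may be read on a finite transverse lattice, since no constant depends on it. Unbounded $O$ of finite variance are reached by truncation.} Purify $\rho$ to a normalized wave function $\psi(x)$ with an auxiliary index, and put $\Psi_z(x)=U_z(x)\psi(x)$. Color matrices carry the inner product $\tr(A^\dagger B)/d_R$, so that $F_O=(\Psi_1,O\Psi_1)$. For any operator $A$ which does not act on color, Eq.~(\ref{sde}) gives
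\begin{align}
d(\Psi_z,A\Psi_z)={}&-i\sum_{a,\alpha}(T^a\Psi_z,[f_\alpha,A]\Psi_z)\,d\xi^a_\alpha\nonumber\\
&+(\Psi_z,(LA)\Psi_z)\,dz ,
\label{ito}
\end{align}
with $LA=-\frac{C_R}{2}\sum_\alpha[f_\alpha,[f_\alpha,A]]$. In particular, $\la(\Psi_z,A\Psi_z)\ra=\Tr\rho\,e^{zL}A$.

Define $O_z=e^{(1-z)L}O$ and $X_\alpha=[f_\alpha,O_z]$. The drift cancels in $(\Psi_z,O_z\Psi_z)$, which is therefore a martingale running from $\la F_O\ra$ to $F_O$. The It\^o isometry yields
\be
\la|F_O-\la F_O\ra|^2\ra=\int_0^1\!dz\sum_{a,\alpha}\la|M^a_\alpha|^2\ra ,
\label{iso}
\ee
where $M^a_\alpha=(T^a\Psi_z,X_\alpha\Psi_z)$.

The factor $1/d_A$ comes from unitarity. For any vector $\Phi(x)=V(x)\varphi(x)$ with $V(x)$ unitary and $\varphi$ colorless, $V$ drops out of the color trace and
\be
(T^a\Phi,T^b\Phi)=\delta^{ab}\,\frac{C_R}{d_A}\,\|\varphi\|^2 .
\label{orth}
\ee
The $d_A$ vectors $T^a\Psi_z$ are thus orthogonal in every event, and Bessel's inequality gives
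\be
\sum_a|M^a_\alpha|^2\leq\frac{C_R}{d_A}\,\|X_\alpha\Psi_z\|^2 .
\label{bessel}
\ee
To integrate this over $z$, we use the Leibniz rule for double commutators, which gives Lindblad's identity \cite{Lindblad}
\be
L(O_z^\dagger O_z)-(LO_z)^\dagger O_z-O_z^\dagger LO_z=C_R\sum_\alpha X_\alpha^\dagger X_\alpha .
\ee
Hence $G(z)=\Tr\rho\,e^{zL}(O_z^\dagger O_z)$ satisfies $G'(z)=C_R\sum_\alpha\la\|X_\alpha\Psi_z\|^2\ra$, and Eq.~(\ref{iso}) is at most $[G(1)-G(0)]/d_A$. Since $G(1)=\dla|O|^2\dra$ and $G(0)\geq|\Tr\rho\,O_0|^2=|\dla O\dra|^2$, Eq.~(\ref{main}) follows.

The covariance of $O_1(p_1)$ and $O_2(p_2)$ equals that of $F_{O_1}$ and $F_{O_2}$. By the Cauchy-Schwarz inequality, their correlation coefficient is at most $1/d_A$, even for partons of different species and states. For the harmonics we get
\be
v_n\{2\}^2\leq\frac{1}{d_A},\qquad\int d^2p\;n(p)\,|v_n(p)|^2\leq\frac{1}{d_A}.
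\label{sumrule}
\ee
In the second inequality, $v_n(p)$ is the azimuthal average of $\la n_U(p)e^{in\phi}Z^\ast\ra/n(p)$, for any reference flow vector $Z$ with $\la|Z|^2\ra=1$. To derive it, call its left side $S$ and take $O=v_n^\ast(p)e^{in\phi}$. Then $S=\la F_OZ^\ast\ra$, so that $S^2\leq\la|F_O|^2\ra\leq S/d_A$.

Our second result controls the dependence on the size. With $\tau(x)\equiv\tau(x,0)$, every Gaussian target and every $\rho$ obey
\be
v_n\{2\}\leq\sqrt{\frac{8}{d_A}}\left(\overline\tau+\sqrt{\overline{\tau^2}}\right).
\label{size}
\ee
To prove it, we estimate $M^a_\alpha$ more carefully. For $O=e^{in\phi}$ we have $\|O_z\|\leq1$, because $e^{tL}$ is an average of conjugations by Gaussian phases. A constant does not change a commutator, so we may replace $f_\alpha(x)$ by $f_\alpha(x)-f_\alpha(0)$. Then $\sum_\alpha f_\alpha^2=2\tau/C_R$.

Split $\Psi_z=\Omega+\chi$, where $\Omega(x)=U_z(0)\psi(x)$. Since $T^a$ is traceless, $(T^af_\alpha\Omega,O_z\Omega)=0$, and therefore
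\begin{align}
(T^af_\alpha\Psi_z,O_z\Psi_z)={}&(T^af_\alpha\Psi_z,O_z\chi)\nonumber\\
&+(f_\alpha\chi,T^aO_z\Omega).
\label{split}
\end{align}
Equation (\ref{orth}) applies to both $f_\alpha\Psi_z$ and $O_z\Omega$, so Bessel's inequality can be used on each term. Moreover, $M^a_\alpha$ is Eq.~(\ref{split}) minus the complex conjugate of the same expression with $O_z^\dagger$. Thus
\be
\Big(\sum_a|M^a_\alpha|^2\Big)^{\frac12}\leq2\sqrt{\frac{C_R}{d_A}}\Big(\|f_\alpha\psi\|\,\|\chi\|+\|f_\alpha\chi\|\Big).
\ee
The average squared norm of the color matrix $U_z(x)-U_z(0)$ is $2(1-e^{-z\tau(x)})\leq2z\tau(x)$. This gives $\la\|\chi\|^2\ra\leq2z\overline\tau$ and $\sum_\alpha\la\|f_\alpha\chi\|^2\ra\leq4z\overline{\tau^2}/C_R$. By Minkowski's inequality,
\be
\sum_{a,\alpha}\la|M^a_\alpha|^2\ra\leq\frac{16z}{d_A}\left(\overline\tau+\sqrt{\overline{\tau^2}}\right)^2 ,
\ee
and the integral (\ref{iso}) gives Eq.~(\ref{size}).

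A weaker form of this color transparency needs neither Gaussian statistics nor independent partons. Take any target ensemble invariant under global color rotations, for example one produced by small-$x$ evolution. Take any incoming pair state $\Psi$, which may be entangled or color neutral. Then, for $|O(p_1,p_2)|\leq1$,
\be
\big|\dla O\dra_{\rm out}-\dla O\dra_{\rm in}\big|\leq\sqrt{8\overline{N_1}}+\sqrt{8\overline{N_2}},
\label{any}
\ee
where $N_i(x)=1-{\rm Re}\la D_i(x,0)\ra$ is the dipole amplitude for parton $i$. Indeed, a constant color rotation commutes with $O$, so we may replace $U(x)$ by $V(x)=U^\dagger(0)U(x)$. In each event the change of the expectation value is at most $2\|(V_1V_2-1)\Psi\|\leq2\sum_i\|(V_i-1)\Psi\|$. Schur's lemma gives $\la(V_i-1)^\dagger(V_i-1)\ra=2N_i$ times the identity, and Jensen's inequality completes the proof.

We now turn to exact results for the GBW target. Let the two dipoles have centers $b_i$ and sizes $r_i$, and put $b=b_1-b_2$. On color matrices define $J^au=[T^a,u]$ and $K^au=\frac12\{T^a,u\}$. By Eq.~(\ref{sde}), the noise acts on $U(b_i+\frac{r_i}{2})U^\dagger(b_i-\frac{r_i}{2})$ through $b_iJ_i^a+r_iK_i^a$. Therefore $\la D_1D_2\ra=(0|e^{-H}|0)$, with $|0)=1\otimes1$ and
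\be
H=\frac\kappa2\sum_a\Big[\sum_{i=1,2}(b_iJ^a_i+r_iK^a_i)\Big]^2 .
\ee
For each dipole, $J\cdot K=K\cdot J=0$ and $K^2=C_R-J^2/4$. Only total color singlets occur, and on them $J_2^a=-J_1^a$. It follows that
\begin{align}
H={}&\frac{Q_1^2r_1^2+Q_2^2r_2^2}{4}+\frac\kappa8\,J^2\,(4b^2-r_1^2-r_2^2)\nonumber\\
&+\kappa\,(r_1\cdot r_2)\,K_1\cdot K_2 ,
\label{H}
\end{align}
where $Q_i\equiv Q_{R_i}$ and $J^2\equiv J_1^2=J_2^2$.

The state $K_1\cdot K_2|0)=T^a\otimes T^a$ is orthogonal to $|0)$. It has $J^2=N_c$ and squared norm $C_{R_1}C_{R_2}/d_A$. Expanding to second order in $r_2$, we find for all representations and arbitrary $r_1$
\begin{align}
&\la D_1D_2\ra-\la D_1\ra\la D_2\ra=\frac{Q_1^2Q_2^2}{4d_A}(r_1\cdot r_2)^2e^{-Q_1^2r_1^2/4}\nonumber\\
&\quad\times\int_0^1\!d\eta\,(1-\eta)\,e^{-\eta Q_g^2(4b^2-r_1^2)/16}+O(r_2^3).
\label{second}
\end{align}
Related finite-$N_c$ correlators of four color fields appear in Refs.~\cite{LSSV,AGM}.

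This order suffices for an exact harmonic if the reference particles are weighted by $P=p^2e^{2i\phi}$, that is, if $Z\propto F_P$. The reason is that integrating over $p_2$ with the weight $P^\ast$ amounts to applying $-\partial_-^2$ at $r_2=0$, where $\partial_-=\partial_x-i\partial_y$. The disconnected term drops out by rotational symmetry. In the connected term, $-\partial_-^2(r_1\cdot r_2)^2=-2(r_{1x}-ir_{1y})^2$, which becomes $2\partial_-^2$ acting on $p_1$. For a smooth and rapidly decreasing $W$ we obtain
\be
\la n_U(p)F_P^\ast\ra=\frac{Q_1^2Q_2^2}{2d_A}\int_0^1\!d\eta\,(1-\eta)\,\partial_-^2{\cal N}_\eta ,
\label{mixed}
\ee
where
\begin{align}
{\cal N}_\eta(p^2)=\int&d^2b_1d^2b_2d^2k\;W(b_1,k)\,w(b_2)\nonumber\\
&\times e^{-\eta Q_g^2b^2/4}\,\frac{e^{-(p-k)^2/t_\eta}}{\pi t_\eta},
\end{align}
and $t_\eta=Q_1^2-\eta Q_g^2/4$ is positive because $C_R>N_c/4$. We take a common spatial profile $w$ for all species.

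Multiplying Eq.~(\ref{mixed}) by $P$ and using $\partial_-^2P=8$ gives $\dla P_1P_2^\ast\dra=4Q_1^2Q_2^2\,h/d_A$, with
\be
h=\int_0^1\!d\eta\,(1-\eta)\!\int\! d^2b_1d^2b_2\,w(b_1)w(b_2)\,e^{-\eta Q_g^2b^2/4}.
\ee
The factor $Q_2^2$ cancels when the reference is normalized, so its quark and gluon content is irrelevant. Since $e^{2i\phi}\partial_-^2{\cal N}=4p^2{\cal N}''$, with primes denoting derivatives in $p^2$, a parton in the representation $R$ has
\be
v_2(p)=\frac{Q_R^2\,p^2}{\sqrt{d_Ah}\;n(p)}\int_0^1\!d\eta\,(1-\eta)\,{\cal N}_\eta''(p^2).
\label{v2p}
\ee
Two integrations by parts give the integrated harmonic $v_2\equiv\int d^2p\,n(p)v_2(p)$,
\be
v_2=\frac{\pi Q_R^2}{\sqrt{d_Ah}}\int_0^1\!d\eta\,(1-\eta)\,{\cal N}_\eta(0).
\label{v2int}
\ee
By the Cauchy-Schwarz inequality, $|v_2|\leq v_2\{2\}$.

For the Gaussian distribution (\ref{gauss}), define
\be
\lambda=\frac{Q_g^2B_p}{2},\quad s_\eta=\Delta^2+Q_R^2-\frac{\eta Q_g^2}{4},\quad\beta=\frac{Q_g^2}{4s_0}.
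\ee
Then ${\cal N}_\eta=e^{-p^2/s_\eta}/[\pi s_\eta(1+\eta\lambda)]$ and $n={\cal N}_0$, while
\be
h=h(\lambda)=\frac{(1+\lambda)\ln(1+\lambda)-\lambda}{\lambda^2}.
\ee
Partial fractions in Eq.~(\ref{v2int}) lead to the closed form
\be
v_2=\frac{1}{\sqrt{N_c^2-1}}\,\frac{Q_R^2}{Q_R^2+\Delta^2}\,\frac{\lambda h(\lambda)+\beta h(-\beta)}{(\lambda+\beta)\sqrt{h(\lambda)}} .
\label{closed}
\ee

For two quarks the standard $v_2\{2\}$ can be found as well. The singlet space is spanned by $|0)$ and $T^a\otimes T^a$. From $K^aT^b=\delta^{ab}/(2N_c)+d^{abc}T^c/2$, the diagonal element of $K_1\cdot K_2$ in the second state is $(N_c^2-4)/(4N_c)$. Apart from its first term, Eq.~(\ref{H}) is then the matrix $\left(\begin{smallmatrix}0&c\\c&m\end{smallmatrix}\right)$, with $c=Q_s^2\,r_1\cdot r_2/(2\sqrt{d_A})$ and
\be
m=\frac{Q_g^2}{16}\Big[4b^2-r_1^2-r_2^2+2\Big(1-\frac{4}{N_c^2}\Big)r_1\cdot r_2\Big].
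\ee
Expand $(0|e^{-H}|0)$ in $c$, and let $\eta$ be the total depth spent in the second state. Histories with $2j+2$ transitions have the weight
\be
c^{2j+2}\,\frac{\eta^j(1-\eta)^{j+1}}{j!\,(j+1)!}\,e^{-\eta m}\,d\eta .
\ee
The semicircle measure $d\nu=\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$ satisfies $\int d\nu\,e^{-2tx}=\sum_jx^{2j}/[j!(j+1)!]$. Summing over $j$ therefore gives
\begin{align}
\frac{\la D_1D_2\ra}{\la D_1\ra\la D_2\ra}={}&1+\frac{Q_s^4(r_1\cdot r_2)^2}{4d_A}\int_0^1\!d\eta\,(1-\eta)\int\! d\nu\nonumber\\
&\times e^{-\eta Q_g^2(4b^2-r_1^2-r_2^2)/16-\theta\,r_1\cdot r_2},
\label{semi}
\end{align}
where
\be
\theta=\frac{\eta Q_g^2}{8}\Big(1-\frac4{N_c^2}\Big)+t\,Q_s^2\sqrt{\frac{\eta(1-\eta)}{d_A}} .
\ee
This rewrites the known finite-$N_c$ correlator \cite{BGV,DMW} as a mixture of Gaussians. At large $N_c$ it reduces to Eqs.~(4) and (5) of Ref.~\cite{Shi}.

The momentum integral with the weight $e^{2i\phi}$ produces the kernel $-e^{2i\phi_r}/(\pi r^2)$, and the $b_i$ integrals produce $1/(1+\eta\lambda)$. We expand in $\theta$ and use two elementary facts. The angular average of $\cos^{2j+2}\!\alpha\,\cos2\alpha$ is $\binom{2j+2}{j}/4^{j+1}$, and $\int d^2r\,r^{2j}e^{-sr^2/4}=\pi j!\,(4/s)^{j+1}$. The result is
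\be
v_2\{2\}^2=\frac{Q_s^4}{d_A}\int_0^1\!\frac{(1-\eta)\,d\eta}{(1+\eta\lambda)s_\eta^2}\int\! d\nu\;\Gamma\Big(\frac{2\theta}{s_\eta}\Big),
\label{c22}
\ee
with
\be
\Gamma(\zeta)=\sum_{j\geq0}\frac{4j+2}{j+2}\zeta^{2j}=\frac{4}{1-\zeta^2}+6\,\frac{\zeta^2+\ln(1-\zeta^2)}{\zeta^4}.
\ee
The series converges for $\Delta>0$, because
\be
s_\eta-2|\theta|\geq\Delta^2+\frac{Q_s^2}{d_A}\Big(\sqrt{d_A(1-\eta)}-\sqrt\eta\Big)^2 .
\ee
At order $1/N_c^2$, Eq.~(\ref{c22}) agrees with Eq.~(20) of Ref.~\cite{Davy}.

These formulas also test the bound (\ref{main}). For $O=P$ and the distribution (\ref{gauss}), $\Var O=2s_0^2$, and the ratio of the two sides of Eq.~(\ref{main}) is $2h(\lambda)Q_R^4/s_0^2$. With $B_p\Delta^2=1$, this tends to one when $Q_g^2B_p\ll1\ll Q_R^2B_p$, which is possible for large representations. The constant $1/d_A$ is thus the best one valid for all $R$.

The same ratio equals one for quarks and gluons at the unphysical point $B_p=\Delta=0$. There $\dla p^2v_2(p)\dra^2=\dla p^4\dra/d_A$, although $v_2(p)$ is not proportional to $p^2$. The strict Cauchy-Schwarz inequality then gives $\dla v_2(p)^2\dra>1/d_A$, in violation of Eq.~(\ref{sumrule}). Shrinking $B_p$ at a fixed small $\Delta$ therefore leads to a result which no quantum state can produce.

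We can now make predictions for the EIC. Suppose that the photon has any fixed shape and a size proportional to $1/Q$. As $Q\to\infty$, we have $h\to1/2$ and ${\cal N}_\eta(0)\simeq n_{\rm in}(0)\propto1/Q^2$, where $n_{\rm in}(k)$ is the incoming momentum distribution. Equations (\ref{v2int}) and (\ref{size}) then give, at leading order in $1/Q^2$,
\be
\frac{\pi Q_R^2\,n_{\rm in}(0)}{\sqrt{2d_A}}\leq v_2\{2\}\leq\frac{Q_R^2}{\sqrt{2d_A}}\left(\overline{x^2}+\sqrt{\overline{x^4}}\right).
\ee
Hence $v_2\{2\}$ falls as $Q_s^2/Q^2$ whenever $n_{\rm in}(0)>0$, and at least this fast otherwise. For a Gaussian with $B_p\Delta^2=1$, the two sides differ only by the factor $1+\sqrt2$.

Equations (\ref{closed}) and (\ref{c22}) both decrease with $\Delta$. For $B_p=1/Q^2$, the largest allowed signal is therefore obtained with $\Delta=Q$. Equation (\ref{closed}) then vanishes at both ends,
\be
v_2\simeq\sqrt{\frac{\ln\lambda}{d_A\lambda}}\quad(Q\to0),\qquad v_2\simeq\frac{Q_R^2}{\sqrt{2d_A}\,Q^2}\quad(Q\to\infty).
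\ee
Table \ref{tab} lists values obtained by direct substitution. The maximum is about $0.16$ near $Q=0.5\,Q_s$ for quarks, and about $0.17$ near $Q=0.7\,Q_s$ for gluons. At fixed $p$, Eq.~(\ref{v2p}) falls even faster, as $Q_R^2p^2/(\sqrt{2d_A}\,Q^4)$.

\begin{table}[t]
\caption{The parton-level $v_2$ of Eq.~(\ref{closed}) for $N_c=3$ and $B_p=1/Q^2$. In the last row $\Delta$ is held fixed, which violates the uncertainty relation for $Q>Q_s/4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$Q/Q_s$ & $1/4$ & $1/2$ & $3/4$ & $1$ & $3/2$\\
\hline
quark, $\Delta=Q$ & 0.128 & 0.158 & 0.144 & 0.119 & 0.076\\
gluon, $\Delta=Q$ & 0.123 & 0.165 & 0.171 & 0.158 & 0.121\\
quark, $\Delta=Q_s/4$ & 0.128 & 0.191 & 0.226 & 0.247 & 0.268
\end{tabular}
\end{ruledtabular}
\end{table}

The decrease can also be established without evaluating any integral. Both $\sqrt h\,v_2$ and $v_2\{2\}^2$ are positive superpositions of $1/[(1+\eta\lambda)s_\eta^\ell]$ with $Q$-independent weights. Here $\ell=1$ for the former and $\ell\geq2$ for the latter. The derivative of the logarithm of each term with respect to $\ln Q^2$ is
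\be
\frac{\eta\lambda}{1+\eta\lambda}-\frac{\ell Q^2}{s_\eta}\leq\frac{\lambda}{1+\lambda}-\frac{\ell Q^2}{Q^2+Q_R^2}.
\ee
Since $h$ grows with $Q$, $v_2$ decreases for $Q^4\geq Q_R^2Q_g^2/2$ in every representation. For quarks at $N_c=3$ and $\ell\geq2$, the right side is negative when $16q^2+9q>9$, where $q=Q^2/Q_s^2$. The standard $v_2\{2\}$ of quarks thus decreases strictly for all $Q\geq3Q_s/4$.

\section{Discussion and Summary}

A few remarks on the meaning and the limits of these results are in order.

First, the slope of $v_2$ in $Q$ separates initial state correlations from hydrodynamics only below the maximum. Above it, both mechanisms give a falling signal. For $Q_s^2=4$ GeV$^2$ and $B_p=1/Q^2$, the quark maximum lies near $Q=1$ GeV, at the end of the range studied in Ref.~\cite{Shi}. Keeping $\Delta$ at the value $0.5$ GeV quoted there overestimates the quark $v_2$ at that point by about $20\%$ and hides the turnover. For $B_p=4/Q^2$ the maximum moves to twice the virtuality. The parameters used for the ATLAS data have $B_p\Delta^2>1$ and are admissible.

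Furthermore, the Gaussian case has precedents. References \cite{LSSV,DMV} already imposed $B_p\Delta^2=1$ for the proton, and the suppression by $Q_s^2/\Delta^2$ is visible in the large-$N_c$ formulas of Ref.~\cite{Davy}. The bounds show that no other projectile state, and no correction in $1/N_c$, can avoid this suppression. They also constrain four-particle correlations. Since $\la|F_O|^4\ra\geq\la|F_O|^2\ra^2$, we have $v_n\{4\}\leq v_n\{2\}$ whenever $v_n\{4\}$ is real.

Finally, our statements concern the eikonal parton model, in which every active parton of the projectile is counted in the final state. We have not included fragmentation, exchange terms for identical partons, or the soft gluon emission treated in Ref.~\cite{DKS}. As $Q$ approaches $Q_s$, the picture of a photon with many active partons itself becomes doubtful. The relevant size is that of the configurations selected by the trigger, which need not be $1/Q$. The exact formulas require the GBW target. For gluons the standard $v_2\{2\}$ is only bracketed, by Eqs.~(\ref{closed}), (\ref{sumrule}) and (\ref{size}), and we do not claim that $1/d_A$ is optimal for quarks or gluons separately.

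In summary, multiple scattering on a Gaussian target correlates the momenta of two independent partons by at most $1/(N_c^2-1)$, and the effect disappears with the area of the projectile. For the GBW target we have obtained the elliptic anisotropy exactly in $N_c$. Its dependence on the photon virtuality has a maximum at a fraction of the saturation momentum, which a scan in $Q$ at the EIC can look for.

\end{document}
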